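# One barrier for initial and eventual regularity of the supercritical Córdoba–Córdoba–Fontelos equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do proved that vanishing viscosity limits for the supercritical Córdoba–Córdoba–Fontelos equation are smooth for small times and for large times. We deduce both statements from one Lipschitz estimate, by rescaling it in opposite directions. The estimate comes from an explicit barrier and needs no case analysis. The proof uses no Hölder regularity criterion, no Littlewood–Paley theory and no local theory in a critical space. The same lemmas also give global regularity for logarithmically supercritical dissipation.

## 1. Introduction

Let $0<\gamma<1$, $\Lambda=(-\partial_x^2)^{1/2}$ and $Hf(x)=\frac1\pi\,\mathrm{p.v.}\int\frac{f(y)}{x-y}\,dy$. On the real line, consider

$$\theta_t=(H\theta)\theta_x-\Lambda^\gamma\theta+\varepsilon\theta_{xx},\qquad \theta(\cdot,0)=\theta_0. \tag{1}$$

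For $\varepsilon=0$ this is the model of Córdoba, Córdoba and Fontelos [CCF]. Its solutions can blow up when $\gamma<1/2$ [LR]. For $0<\varepsilon\le1$, write $\theta^\varepsilon$ for the global solution of (1).

**Theorem 1.** *Let $\theta_0\in H^{3/2-\gamma}(\mathbb R)\subset L^\infty$ be nonnegative and not identically zero. There are times*

$$0<T_1\le T_2=C_\gamma\|\theta_0\|_\infty^{\gamma/(1-\gamma)},$$

*independent of $\varepsilon$, such that the following hold on $G=(0,T_1)\cup(T_2,\infty)$.*

*(a) $\|\theta^\varepsilon_x(t)\|_\infty\le C_\gamma/t$ for $t\in G$.*

*(b) Each norm $\|\partial_t^j\theta^\varepsilon(t)\|_{H^n}$ is bounded on compact subsets of $G$, uniformly in $\varepsilon$.*

*(c) Every distributional limit of $\theta^\varepsilon$ along a sequence $\varepsilon\to0$ is smooth on $\mathbb R\times G$. There it is a classical solution of (1) with $\varepsilon=0$.*

Part (c) is the main theorem of Do [Do, Theorem 2.2], with $\gamma=2\alpha$, for the same data and the full range of exponents. The case $\theta_0=0$ is trivial.

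### Previous proofs

Do's argument has three separate ingredients.

1. An eventual Hölder bound. This uses Kiselev's three-piece modulus of continuity and estimates from [K], together with the dissipation formula of Kiselev, Nazarov and Volberg [KNV].
2. A criterion that upgrades Hölder continuity of exponent greater than $1-\gamma$ to smoothness. This is an analogue of the Besov space theorem of Constantin and Wu [CW].
3. For the initial interval, Dong's local theory in the critical space $H^{3/2-\gamma}$ [Dong].

Miao and Xue [MX] extended the modulus method to general drifts and kernels, with explicit regularization times. Ferreira and Moitinho [FM], following Coti Zelati and Vicol [CZV], replaced the first ingredient by pointwise estimates for finite differences. They work on the torus with $\gamma\ge1/2$, and obtain the same power of $\|\theta_0\|_\infty$ as in $T_2$ above. Zhang [Z] treats a multidimensional version with the nonlinear maximum principle of [CV]. All these arguments first prove a Hölder bound and then need a conditional regularity theorem.

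### What is new

The contribution is the proof. We show that, for small $\delta$, the single barrier

$$\omega(\xi,t)=\delta\Big[(1-t)^{1+1/\gamma}+(1+At)\big((1+\xi)^{1-\gamma/2}-1\big)\Big],\qquad 0\le t\le1,$$

bounds the increments of the solution over distance $\xi$. This simplifies or removes each of the three ingredients.

1. The slope is allowed to grow, and its growth pays for the far part of the drift. The only bound on the dissipation that we need then follows by averaging over one interval.
2. At $t=1$ the barrier is Lipschitz. Smoothness follows from the ordinary $H^n$ energy inequality.
3. The data lie below the barrier after zooming far out and also after zooming far in. These two limits give $T_2$ and $T_1$.

Several ideas are borrowed. The first-contact argument is from [KNV]. Moduli whose value at $0$ vanishes in finite time are from [K], and Cameron [C] used them to reach a Lipschitz bound for fractional mean curvature flow. Absorbing the near part of the Hilbert transform into the dissipation is Do's idea, which we reprove in one line. The averaging bound is in the spirit of [CV].

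The only results used without proof are textbook ones: Sobolev and Gagliardo–Nirenberg inequalities, the maximum principle, and local solvability of semilinear heat equations.

Sections 2–6 prove Theorem 1. Section 7, which is not needed for it, treats logarithmically supercritical dissipation.

## 2. The viscous solutions

We recall the standard facts for fixed $\varepsilon>0$. Write $u=H\theta$, so that $u_x=\Lambda\theta$.

For every $s>1/2$, the map $\theta\mapsto u\theta_x-\Lambda^\gamma\theta$ is Lipschitz from bounded subsets of $H^s$ to $H^{s-1}$. Duhamel's formula for the heat semigroup therefore gives a unique local solution, continuous in time with values in $H^s$. For $t>0$ it is smooth in time with values in every $H^n$. The maximum principle gives $\inf\theta_0\le\theta\le\sup\theta_0$.

The nonlinear terms in the $H^1$ energy identity satisfy

$$\int \theta u\theta_x+\tfrac12\int u_x\theta_x^2\le C\|\theta\|_\infty\|\theta\|_{H^1}\|\theta_x\|_{H^1},$$

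because $\|\theta_x\|_4^2\le3\|\theta\|_\infty\|\theta_{xx}\|_2$. The viscosity absorbs the last factor, so the solution is global.

If $\theta_0\ge0$, then, as in [CCF],

$$\frac d{dt}\|\theta\|_2^2\le-\int\theta^2\Lambda\theta=-\frac1{2\pi}\iint\frac{(\theta(x)+\theta(y))(\theta(x)-\theta(y))^2}{(x-y)^2}\,dx\,dy\le0. \tag{2}$$

This is the only essential use of the sign of $\theta_0$. Limits as in Theorem 1(c) exist by weak compactness.

## 3. Contact points

The operator $\mathcal L=\Lambda^\gamma$ has the form

$$\mathcal Lf(x)=\mathrm{p.v.}\int\big(f(x)-f(x+z)\big)K(z)\,dz,\qquad K(z)\ge\frac{m(|z|)}{|z|}, \tag{3}$$

with $m(r)=c_\gamma r^{-\gamma}$. In this section we use only that $m$ is positive and decreasing.

Let $\omega:[0,\infty)\to[0,\infty)$ be increasing. We say that $f$ *obeys* $\omega$ if $|f(x)-f(y)|\le\omega(|x-y|)$ for all $x,y$. In that case a *contact pair* is a pair $x\ne y$ with $f(x)-f(y)=\omega(|x-y|)$. At a contact pair, put

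$$\xi=|x-y|,\qquad D=\mathcal Lf(x)-\mathcal Lf(y),\qquad U=|Hf(x)-Hf(y)|.$$

**Lemma 2.** *Suppose $f\in H^3$ obeys $\omega$. At any contact pair, for every $r>0$,*

$$D\ge2m(r)\Big(\omega(\xi)-\frac\xi r\,\omega(r)\Big), \tag{4}$$

$$\pi U\le\frac D{m(r)}+4\xi\int_r^\infty\frac{\omega(s)}{s^2}\,ds. \tag{5}$$

*If $\omega$ is concave, then also*

$$D\ge m(2\xi)\,\omega(0). \tag{6}$$

*Proof.* Put $v(z)=f(x+z)-f(y+z)$ and $g=\omega(\xi)-v$. Then $g\ge0$ and $D=\int gK$. The primitive

$$V(s)=\int_0^sv(z)\,dz=\int_y^x\big(f(w+s)-f(w)\big)\,dw$$

satisfies $|V(s)|\le\xi\,\omega(|s|)$. Hence

$$D\ge\frac{m(r)}r\int_{-r}^rg=\frac{m(r)}r\big(2r\omega(\xi)-V(r)+V(-r)\big),$$

which gives (4). For (6), take $r=2\xi$ and use $2\omega(\xi)-\omega(2\xi)\ge\omega(0)$.

Since $1/z$ is odd,

$$\pi\big(Hf(x)-Hf(y)\big)=\int_{|z|<r}\frac{g(z)}z\,dz-\int_{|z|>r}\frac{V'(z)}z\,dz.$$

The first integral is at most $D/m(r)$ in absolute value, because $g\ge0$. Integration by parts bounds the second by

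$$2\xi\Big(\frac{\omega(r)}r+\int_r^\infty\frac{\omega(s)}{s^2}\,ds\Big)\le4\xi\int_r^\infty\frac{\omega(s)}{s^2}\,ds.\qquad\square$$

**Lemma 3.** *Let $\omega\in C^1([0,\infty)\times[0,\tau])$ be increasing in $\xi$ and tend to $\infty$ as $\xi\to\infty$, uniformly in $t$. Assume $\omega(0,t)>0$ for $t<\tau$. Let $\theta$ be a viscous solution with*

$$|\theta_0(x)-\theta_0(y)|<\omega(|x-y|,0)\quad\text{for all }x,y.$$

*Then either $\theta(\tau)$ obeys $\omega(\cdot,\tau)$, or at some $t\in(0,\tau)$ the function $\theta(t)$ obeys $\omega(\cdot,t)$ and has a contact pair at which*

$$\omega_t\le\omega_\xi U-D. \tag{7}$$

*Proof.* For $\tau'<\tau$, consider the set of $(x,y,t)$ with $t\le\tau'$ and

$$\theta(x,t)-\theta(y,t)\ge\omega(|x-y|,t).$$

This set is compact. Indeed, $|x-y|$ is bounded on it because $\theta$ is bounded. Moreover, $\omega$ has a positive lower bound for $t\le\tau'$, while $\theta\in C([0,\tau];H^s)$ tends to $0$ at spatial infinity uniformly in $t$.

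If all these sets are empty, let $t\uparrow\tau$. Otherwise choose a point with least $t$. Then $t>0$, $\theta(t)$ obeys $\omega(\cdot,t)$, and $(x,y)$ is a contact pair. Maximality in space and minimality of $t$ give

$$\theta_x(x)=\theta_x(y)=\pm\omega_\xi,\qquad\theta_{xx}(x)\le\theta_{xx}(y),\qquad\theta_t(x)-\theta_t(y)\ge\omega_t.$$

Subtracting the equations at $x$ and $y$ gives (7). $\square$

## 4. The barrier

Fix $\beta=1-\gamma/2$, so that $1-\gamma<\beta<1$.

**Proposition 4.** *There are $A,\delta_0>0$, depending only on $\gamma$, with the following property. Suppose $0<\delta\le\delta_0$ and $\theta$ is a viscous solution of (1), with any $\varepsilon>0$, such that*

$$|\theta_0(x)-\theta_0(y)|<\delta(1+|x-y|)^\beta\quad\text{for all }x,y.$$

*Then $\|\theta_x(1)\|_\infty\le(1+A)\delta$.*

*Proof.* Put $\phi(\xi)=(1+\xi)^\beta-1$ and $p=1+1/\gamma$. Choose $A$ so large that

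$$c_\gamma(2q)^{-\gamma}+A\phi(q)>2p\qquad\text{for all }q>0. \tag{8}$$

This is possible because the first term exceeds $2p$ for small $q$, and $\phi$ has a positive lower bound on the remaining range. Set

$$\omega(\xi,t)=\delta\big[(1-t)^p+(1+At)\phi(\xi)\big],\qquad b=(1+A)\delta.$$

Then $\omega(\xi,0)=\delta(1+\xi)^\beta$ and $\omega(\xi,1)\le b\xi$. By Lemma 3 it suffices to rule out (7).

We have $\omega\le b(1+\xi)^\beta$ and $\omega_\xi\le b$. By concavity, $\xi\omega_\xi\le b\phi(\xi)$. Thus (5) with $r=1$ gives $U\le C(D+b\xi)$ with $C=C(\gamma)$, and

$$\omega_\xi U\le CbD+Cb^2\phi(\xi)\le\tfrac12D+\tfrac12\delta A\phi(\xi).$$

The last step holds once $C(1+A)\delta_0\le1/2$ and $C(1+A)^2\delta_0\le A/2$, and this fixes $\delta_0$.

Write $\sigma=(1-t)^{1/\gamma}\in(0,1)$. Then $\omega_t=-p\delta\sigma+\delta A\phi(\xi)$, so (7) implies

$$D+\delta A\phi(\xi)\le2p\,\delta\sigma. \tag{9}$$

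Put $q=\xi/\sigma$. Since $\omega(0,t)=\delta\sigma^{1+\gamma}$, estimate (6) gives $D\ge\delta\sigma\,c_\gamma(2q)^{-\gamma}$. Concavity gives $\phi(\xi)\ge\sigma\phi(q)$. Dividing (9) by $\delta\sigma$ now contradicts (8). $\square$

## 5. From Lipschitz to smooth

**Lemma 5.** *Suppose a viscous solution satisfies $\|\theta\|_2+\|\theta_x\|_\infty\le L$ on $[t_0,t_1]$, where $t_0>0$. Then for every integer $n\ge2$,*

$$\|\partial_x^n\theta(t)\|_2\le C(n,\gamma,L)\big(1+(t-t_0)^{-n/\gamma}\big),\qquad t_0<t\le t_1.$$

*Proof.* Let $E=\|\partial_x^n\theta\|_2^2$. Differentiate (1) $n$ times and pair with $\partial_x^n\theta$. The top-order transport term equals $-\frac12\int u_x(\partial_x^n\theta)^2$. The other Leibniz terms contain $\partial_x^iu_x\,\partial_x^j\theta_x$ with $i+j=n-1$. To these we apply the Gagliardo–Nirenberg product inequality

$$\|\partial^if\,\partial^jg\|_2\le C\big(\|f\|_\infty\|\partial^{i+j}g\|_2+\|g\|_\infty\|\partial^{i+j}f\|_2\big).$$

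Since $H$ is an isometry of $L^2$, we obtain

$$E'+2\|\Lambda^{n+\gamma/2}\theta\|_2^2\le C(L+\|u_x\|_\infty)E.$$

Next we prove the usual Beale–Kato–Majda type bound. Split the integral for $u_x=H\theta_x$ at distances $\rho$ and $1/\rho$, where $\rho=1/(2+E)$. Using $|\theta_x(x+z)-\theta_x(x)|\le|z|^{1/2}\|\theta_{xx}\|_2$ and $\|\theta\|_{H^2}^2\le C(L^2+E)$, we get

$$\pi|u_x|\le4\rho^{1/2}\|\theta_{xx}\|_2+4L\log(1/\rho)+(2\rho)^{1/2}\|\theta_x\|_2\le C\log(2+E).$$

Interpolation with the $L^2$ bound gives $\|\Lambda^{n+\gamma/2}\theta\|_2^2\ge cE^{1+\eta}$, where $\eta=\gamma/(2n)$. Therefore

$$E'\le CE\log(2+E)-2cE^{1+\eta}.$$

So $E'\le-cE^{1+\eta}$ whenever $E$ exceeds a constant $E_*=E_*(n,\gamma,L)$. It follows that

$$E(t)\le\max\big\{E_*,\ (c\eta(t-t_0))^{-1/\eta}\big\},$$

whatever the value of $E(t_0)$. $\square$

## 6. Proof of Theorem 1

For $\ell>0$, the function $\ell^{\gamma-1}\theta^\varepsilon(\ell x,\ell^\gamma t)$ solves (1) with viscosity $\varepsilon\ell^{\gamma-2}$. Define the seminorm

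$$N_\ell(f)=\ell^{\gamma-1}\sup_{x,y}\frac{|f(x)-f(y)|}{(1+|x-y|/\ell)^\beta}.$$

Proposition 4 holds for every viscosity. Applied to the rescaled solution, it says that

$$N_\ell(\theta_0)<\delta_0\quad\Longrightarrow\quad\|\theta^\varepsilon_x(t)\|_\infty\le\frac{(1+A)N_\ell(\theta_0)}t\quad\text{at }t=\ell^\gamma. \tag{10}$$

Write $[f]_\lambda=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\lambda$. Directly from the definition,

$$N_\ell(f)\le\ell^{\gamma-1+\lambda}[f]_\lambda\qquad(0\le\lambda\le\beta). \tag{11}$$

**Large times.** Taking $\lambda=0$ gives $N_\ell(\theta_0)\le\ell^{\gamma-1}\|\theta_0\|_\infty$. Hence (10) applies for every $t>T_2:=(\|\theta_0\|_\infty/\delta_0)^{\gamma/(1-\gamma)}$.

**Small times.** Let $\psi\in C_c^\infty$. Apply (11) to $\theta_0-\psi$ with $\lambda=1-\gamma$, and to $\psi$ with $\lambda=\beta$. The Sobolev embedding $H^{3/2-\gamma}\subset C^{1-\gamma}$ gives

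$$N_\ell(\theta_0)\le C\|\theta_0-\psi\|_{H^{3/2-\gamma}}+\ell^{\gamma/2}[\psi]_\beta.$$

By density, $N_\ell(\theta_0)\to0$ as $\ell\to0$. Hence (10) applies on some interval $(0,T_1)$, and we may take $T_1\le T_2$. This proves (a).

**Smoothness.** Part (a), the bound (2) and Lemma 5 control every $H^n$ norm on compact subsets of $G$, uniformly in $\varepsilon$. Since $H^n$ is an algebra for $n\ge1$, the equation then controls all time derivatives by induction. This proves (b).

Suppose $\theta^\varepsilon\to\theta$ in distributions along a sequence, and let $I\subset G$ be a compact interval. By (b), the functions $\theta^\varepsilon$, $H\theta^\varepsilon$ and $\Lambda^\gamma\theta^\varepsilon$ converge weakly in $L^2(\mathbb R\times I)$ to $\theta$, $H\theta$ and $\Lambda^\gamma\theta$. By (b) and Arzelà–Ascoli, they converge locally uniformly with all derivatives. Passing to the limit in (1) proves (c). $\blacksquare$

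**Remark.** The limit attains its initial data uniformly. Splitting the Hilbert transform at distance $t^{2/3}$ and using (a) and (2) gives $\|H\theta^\varepsilon(t)\|_\infty\le Ct^{-1/3}$ for $t<T_1$. For $\psi\in C_c^\infty$, the maximum principle applied to $\theta^\varepsilon-\psi$ then gives

$$\|\theta^\varepsilon(t)-\psi\|_\infty\le\|\theta_0-\psi\|_\infty+C_\psi t^{2/3},$$

uniformly in $\varepsilon$. Now approximate $\theta_0$ uniformly by such $\psi$.

## 7. Logarithmically supercritical dissipation

Do's second result [Do, Theorem 3.1] is global regularity for $H^{3/2}$ data when the dissipation has symbol $|k|/\log(1+k^2)$. Generalizations are in [MX].

As printed, that symbol behaves like $1/|k|$ near $k=0$. The kernel representation used in Do's proof comes from [DKSV] and concerns symbols that vanish at $0$. We treat operators given by such a kernel with integrable tail, and also the printed symbol smoothed in an arbitrarily small neighbourhood of $0$. We make no claim about the unmodified singularity at $k=0$.

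Fix $c_0>0$ and put

$$m(r)=c_0\int_{1/2}^1r^{-\lambda}\,d\lambda,\qquad\text{so that}\quad m(r)\sim\frac{c_0}{r\log(1/r)}\quad\text{as }r\to0.$$

Then $\sqrt r\,m(r)$ decreases, $r\,m(r)$ increases, and $\int_0^1m=\int_1^\infty m=\infty$.

Let $\mathcal L$ be as in (3). Assume $K$ is even, at most $Cz^{-2}$ for $|z|\le1$, and integrable on $|z|>1$. Let $\nu$ be a finite even signed measure. It accounts for any sign changes of the kernel away from the origin.

**Theorem 6.** *For every $\theta_0\in H^1(\mathbb R)$, of any sign, the equation*

$$\theta_t=(H\theta)\theta_x-\mathcal L\theta-\nu*\theta$$

*has a unique solution in $C([0,\infty);L^2)\cap L^\infty_{\rm loc}([0,\infty);H^1)$ with data $\theta_0$. It is smooth for $t>0$.*

This covers every smooth real even symbol $P$ equal to $|k|/\log(1+k^2)$ for large $|k|$. To see this, take $\mathcal L=\frac12\int_0^1\Lambda^\lambda\,d\lambda$. Its kernel is admissible because $c_\lambda\asymp\lambda$, and its symbol is $Q=(|k|-1)/\log k^2$. On bounded sets, $P-Q$ agrees with the Fourier transform of a finite measure, since the part $|z|\le1$ of $K$ has a smooth symbol and the rest of $K$ is integrable. For large $|k|$, $P-Q$ is $1/\log k^2$ plus an $H^1$ function. Both agree there with such transforms, the first by Pólya's convexity criterion. A smooth partition of unity gives $P-Q=\hat\nu$.

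*Proof.* The symbol of $\mathcal L+\nu*$ lies between $c|k|^{2/3}-C$ and $C(1+|k|)$. Add $\varepsilon\theta_{xx}$ to the equation. As in Section 2, there is a global solution, now with $\|\theta(t)\|_\infty\le e^{\|\nu\|t}\|\theta_0\|_\infty$. Lemma 5 holds with $\gamma=2/3$, since its energy inequality only gains a term $CE$. Lemma 3 holds with the extra term $\|\nu\|\,\omega$ on the right of (7).

**Step 1: if $|\theta|\le M$ on $[0,\tau]$, then $\|\theta_x(\tau)\|_\infty\le C(M,\tau)$, uniformly in $\varepsilon$.** As in [DKSV], we take the slope of the barrier proportional to $m$. With $\kappa=1/60$ and $\ell>0$ small, set

$$\omega(\xi,t)=a(t)+\kappa\int_0^\xi m(s+\ell)\,ds,\qquad a(t)=3M(1-t/\tau)^3.$$

Suppose Lemma 3 produces a contact pair, and put $\rho=\xi+\ell$. Since $\kappa\int_\ell^\rho m\le2M$, we have $\rho\to0$ as $\ell\to0$, uniformly over possible contacts.

Let $q=\omega(\xi)/\xi\ge\kappa m(\rho)$. For $s\ge\rho$, concavity and the monotonicity of $\sqrt s\,m(s)$ give

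$$\omega(s)\le q\rho+q\int_\rho^s\sqrt{\rho/w}\,dw\le2q\sqrt{\rho s}.$$

With $r=16\rho$, estimates (4) and (5) therefore yield

$$D\ge m(r)\omega(\xi),\qquad\pi U\le\frac D{m(r)}+4\omega(\xi)\le\frac{5D}{m(r)}.$$

Since $\omega_\xi=\kappa m(\rho)\le16\kappa m(r)$, we get $\omega_\xi U\le D/2$. For small $\ell$ we also have $\|\nu\|\omega(\xi)\le D/4$. The contact inequality thus gives

$$D\le4|a'|=C(M,\tau)\,a^{2/3}.$$

On the other hand, multiply the square of (6) by $D\ge m(r)\omega(\xi)\ge\kappa m(r)^2\xi$. For small $\ell$ we have $2\xi\le1$, so

$$D^3\ge\kappa\,\xi\,m(2\xi)^2m(r)^2a^2\ge\tfrac\kappa2\,m(1)^2m(r)^2a^2.$$

These bounds are incompatible for small $\ell$, because $m(r)\to\infty$. Hence $\|\theta_x(\tau)\|_\infty\le\kappa m(\ell)$ for some $\ell=\ell(M,\tau)$.

**Step 2: existence.** Let $Y=\|\theta\|_{H^1}^2$. The energy identity, the embedding $H^{1/6}\subset L^3$ and interpolation give

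$$Y'+c\|\theta\|_{H^{4/3}}^2\le CY+C\|\theta\|_{H^{7/6}}^3\le CY+CY^{3/4}\|\theta\|_{H^{4/3}}^{3/2}.$$

Thus $Y'\le C(Y+Y^3)$, and $Y$ is bounded on an initial interval independent of $\varepsilon$.

By Step 1 and time translation, $\|\theta_x\|_\infty$ is uniformly bounded on compact subsets of $(0,\infty)$. The inequality

$$\frac d{dt}\|\theta\|_2^2\le C(1+\|\theta_x\|_\infty)\|\theta\|_2^2$$

then carries the $L^2$ bound to every finite time. Lemma 5 and the compactness argument of Section 6 give a solution that is smooth for all $t>0$.

On the initial interval, $\theta^\varepsilon$ is bounded in $H^1$ and $\theta^\varepsilon_t$ is bounded in $H^{-1}$. So $\|\theta^\varepsilon(t)-\theta_0\|_2\le C\sqrt t$, and the limit lies in the stated class with data $\theta_0$.

**Step 3: uniqueness.** The difference $f$ of two solutions $\theta_1,\theta_2$ satisfies

$$\frac d{dt}\|f\|_2^2+c\|f\|_{H^{1/3}}^2\le C\|f\|_2^2+C\big(\|\theta_1\|_{H^1}+\|\theta_2\|_{H^1}\big)\|f\|_4^2.$$

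Since $\|f\|_4^2\le C\|f\|_2^{1/2}\|f\|_{H^{1/3}}^{3/2}$, the inequalities of Young and Grönwall give $f=0$. $\blacksquare$
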